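\documentclass{amsart}
\usepackage{amsmath,amssymb,dsfont,mathtools}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Rep}{R}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\newcommand*{\Unit}{\mathds{1}}
\newcommand*{\KK}{\textup{KK}}
\newcommand*{\KKcat}{\mathfrak{KK}}
\newcommand*{\K}{\textup K}
\newcommand*{\HL}{\textup{HL}}
\newcommand*{\Hgy}{\textup H}
\newcommand*{\ch}{\textup{ch}}
\newcommand*{\Cst}{\textup C^*}
\newcommand*{\Cont}{\textup C}
\newcommand*{\id}{\textup{id}}
\newcommand*{\braid}{\textsf{braid}}
\newcommand*{\Ccat}{\mathcal C}
\newcommand*{\Dcat}{\mathcal D}
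\newcommand*{\Hilb}{\mathcal H}
\newcommand*{\Comp}{\mathcal K}
\newcommand*{\Z}{\mathbb Z}
\newcommand*{\R}{\mathbb R}
\newcommand*{\C}{\mathbb C}
\newcommand*{\T}{\mathbb T}
\newcommand*{\pot}{\otimes_\pi}
\newcommand*{\ob}{\mathsf b}
\newcommand*{\oB}{\mathsf B}
\newcommand*{\oh}{\mathsf h}
\newcommand*{\ok}{\mathsf k}
\newcommand*{\defeq}{\mathrel{\vcentcolon=}}
\newcommand*{\norm}[1]{\lVert#1\rVert}
\newcommand*{\abs}[1]{\lvert#1\rvert}

\begin{document}
\title[Lefschetz formula for dualisable C*-algebras]{An equivariant Lefschetz formula for all dualisable C*-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{19K35, 19D55, 46L80}

\begin{abstract}
We prove a Lefschetz formula for every dualisable object in the equivariant Kasparov category of a compact Lie group, with no bootstrap hypothesis. The value of a categorical trace at an element of finite order is a supertrace on twisted local cyclic homology, which we show to be finite-dimensional. On the bootstrap class this is a formula in equivariant K-theory. Other compact groups reduce to Lie groups. The main step is to represent the unit of an arbitrary duality by idempotents in projective tensor products. As an application, traces are additive for every endomorphism of an exact triangle of dualisable objects.
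\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

An object \(A\) of a symmetric monoidal category with tensor unit \(\Unit\) is \emph{dualisable}, with dual \(B\), if there are a unit \(\eta\colon\Unit\to A\otimes B\) and a counit \(\varepsilon\colon B\otimes A\to\Unit\) such that
\begin{equation}
\label{eq:zigzag}
(\id_A\otimes\varepsilon)(\eta\otimes\id_A)=\id_A,\qquad
(\varepsilon\otimes\id_B)(\id_B\otimes\eta)=\id_B.
\end{equation}
Each endomorphism \(f\) of \(A\) then has a \emph{trace}
\[
\tr f\defeq\varepsilon\circ\braid\circ(f\otimes\id_B)\circ\eta\colon\Unit\to\Unit.
\]

We work in the Kasparov category \(\KKcat^G\) of separable complex \(G\)-\(\Cst\)-algebras for a second countable compact group \(G\), with the minimal tensor product. Thus \(\tr f\) lies in the representation ring \(\Rep(G)\), and we regard it as a function on \(G\). For a self-map of a compact manifold, it is given by fixed-point data. A Lefschetz formula computes it from the action of \(f\) on a homology theory.

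The known formulas require \(A\) to lie in a bootstrap class. Emerson~\cite{Emerson} treats the trivial group, assuming the Universal Coefficient and K\"unneth Theorems. Dell'Ambrogio, Emerson, Kandelaki and Meyer~\cite{DEKM} treat Hodgkin Lie groups, that is, connected compact Lie groups with torsion-free fundamental group. For \(A\) in the thick subcategory generated by \(\Unit\), they identify \(\tr f\) with the Hattori--Stallings trace of \(\K^G_*(f)\). The most general earlier result that we know is due to Dell'Ambrogio, Emerson and Meyer~\cite{DEM}. It allows all compact groups and uses localised equivariant K-theory for Cartan subgroups. It still requires \(A\) to be \(\KK^G\)-equivalent to a type~I algebra.

We give a formula under the sole assumption that \(\tr f\) is defined. Let \(g\in G\) have finite order and let \(H=\langle g\rangle\). Let \(\C_g\) be \(\C\) with \(\Rep(H)\) acting by evaluation at \(g\). The dual action makes Puschnigg's local cyclic homology \(\HL_*(A\rtimes H)\) an \(\Rep(H)\)-module. Put
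\[
\K^g_*(A)\defeq\K^H_*(A)\otimes_{\Rep(H)}\C_g,\qquad
\HL^g_*(A)\defeq\HL_*(A\rtimes H)\otimes_{\Rep(H)\otimes\C}\C_g.
\]
These are functors from \(\KKcat^G\) to \(\Z/2\)-graded vector spaces, and the Chern character maps the first to the second. We write \(\str\) for the supertrace.

\begin{thm}
\label{thm:main}
Let \(G\) be a compact group, let \(A\) be any dualisable object of \(\KKcat^G\), and let \(g\in G\) have finite order. Then \(\HL^g_*(A)\) is finite-dimensional, and
\[
(\tr f)(g)=\str\HL^g_*(f)\qquad\text{for all }f\in\KK^G_0(A,A).
\]
If \(A\rtimes\langle g\rangle\) is in the non-equivariant bootstrap class, then also \((\tr f)(g)=\str\K^g_*(f)\).
\end{thm}

In a compact Lie group the elements of finite order are dense, so the theorem determines \(\tr f\). For any other compact group, the pair \((A,f)\) comes from a Lie quotient (Proposition~\ref{prop:Lie}), to which the theorem applies. The hypothesis in its last sentence holds for the objects considered in~\cite{DEM}, because crossed products by finite groups preserve type~I.

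We do not know whether the Chern character is an isomorphism for all dualisable objects. So the formula in local cyclic homology is unconditional, but the formula in K-theory for arbitrary dualisable objects remains open. Theorem~1.1 of~\cite{DEKM} is stated under a non-equivariant bootstrap hypothesis and has dualisability as part of its conclusion. We show in Section~\ref{sec:Hodgkin} that this part is false, and that the trace formula stated there holds once dualisability is assumed.

Local cyclic homology has a K\"unneth theorem for the projective Banach tensor product \(\pot\), whereas the unit of a duality lives in a \(\Cst\)-tensor product. The following Summability Theorem bridges this gap and takes the place of the bootstrap hypothesis.

\begin{thm}
\label{thm:summable}
Let \(H\) be a finite group and let \(\eta\colon\Unit\to A\otimes B\) be the unit of a duality in \(\KKcat^H\). Then \(\eta\) is a finite sum of classes \((\alpha\otimes\beta)\circ[e]\), where \(A'\) and \(B'\) are unital \(H\)-\(\Cst\)-algebras, \(\alpha\in\KK^H_0(A',A)\), \(\beta\in\KK^H_0(B',B)\), and \(e\) is an \(H\)-invariant idempotent in \(A'\pot B'\).
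\end{thm}

To prove this, we use \eqref{eq:zigzag} to write \(\eta\) as a chain of \(k\) units joined by \(k-1\) counits. Quasidiagonality replaces the counits by matrix algebras. Then \(\eta\) is expressed by low-energy projections of spin chains with \(A\) and \(B\) at the two ends. Such a projection is close to a polynomial of degree about \(\sqrt k\) in the Hamiltonian. A rank estimate shows that, in these degrees, passing to the projective norm hardly increases spectral radii.

This rank estimate and its combination with Chebyshev polynomials are taken from the proof of the one-dimensional area law by Arad, Kitaev, Landau and Vazirani~\cite{AKLV}. The use of local cyclic homology in connection with \(\KK\)-duality goes back to Brodzki, Mathai, Rosenberg and Szabo (see~\cite{BMRS}).

Theorem~\ref{thm:main} also strengthens the Additivity Theorem of~\cite{DEKM}:

\begin{thm}
\label{thm:additive}
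Let \(G\) be a compact Lie group and let \(A\to B\to C\to A[1]\) be an exact triangle of dualisable objects in \(\KKcat^G\). Every endomorphism \((f_A,f_B,f_C)\) of this triangle satisfies \(\tr f_A-\tr f_B+\tr f_C=0\).
\end{thm}

In~\cite{DEKM}, the objects lie in the thick subcategory generated by \(\Unit\), and the equation holds for some choice of \(f_C\), as in~\cite{May}. Stable \(\infty\)-categorical models of Kasparov theory~\cite{BEL,DM} offer a way to remove the first restriction. Theorem~\ref{thm:additive} removes both.

\subsection*{Outline of the article}

Section~\ref{sec:trace} gives a criterion for a lax monoidal functor to compute traces. Section~\ref{sec:HL} sets up the functor behind \(\HL^g_*\) and checks the criterion for idempotents in projective tensor products. Section~\ref{sec:summable} proves Theorem~\ref{thm:summable} and does not use cyclic homology. Section~\ref{sec:application} contains the proofs of Theorems \ref{thm:main} and~\ref{thm:additive} and the complements mentioned above.

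\section{Traces and lax monoidal functors}
\label{sec:trace}

We write \(\odot\) for the algebraic tensor product. Let \(\chi(z)\) be \(1\) for \(\operatorname{Re}z>1/2\) and \(0\) for \(\operatorname{Re}z<1/2\). If \(x\) lies in a Banach algebra and \(x^2-x\) has spectral radius less than \(1/4\), then the spectrum of \(x\) misses the line \(\operatorname{Re}z=1/2\). So holomorphic functional calculus gives an idempotent \(\chi(x)\).

Let \(\Dcat\) be the category of inductive systems in the homotopy category of \(\Z/2\)-graded complexes of Banach spaces. The projective tensor product makes it symmetric monoidal, with unit \(\C\). The homology of \(X=(X_i)\) is \(\Hgy_*(X)\defeq\varinjlim\Hgy_*(X_i)\), so that \(\Hgy_0(X)=\Dcat(\C,X)\). Finite-dimensional \(\Z/2\)-graded vector spaces form a full subcategory of \(\Dcat\).

Let \(\Ccat\) be an additive symmetric monoidal category. Let \(F\colon\Ccat\to\Dcat\) be an additive, lax symmetric monoidal functor, with product maps
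\[
\mu\colon F(A)\otimes F(B)\to F(A\otimes B).
\]
We assume that its unit map \(\C\to F(\Unit)\) is invertible and use it to identify \(F(\Unit)\) with \(\C\).

\begin{defn}
A morphism \(\eta\colon\Unit\to A\otimes B\) is \emph{\(F\)-decomposable} if \(F(\eta)=\mu\circ u\) for some \(u\colon\C\to F(A)\otimes F(B)\).
\end{defn}

These morphisms form a subgroup of \(\Ccat(\Unit,A\otimes B)\). Since \(\mu\) is natural, composition with morphisms of the form \(\alpha\otimes\beta\) preserves decomposability.

The finiteness argument in the next proof is the classical one for compact chain maps; compare the Fredholm property in~\cite{CS}.

\begin{prop}
\label{prop:criterion}
Let \(A\) be dualisable and assume that the unit \(\eta\) is \(F\)-decomposable. Then \(\Hgy_*F(A)\) is finite-dimensional, and \(F(\tr f)=\str\Hgy_*F(f)\) for all \(f\colon A\to A\).
\end{prop}

\begin{proof}
Let \(B\) be the dual. Put \(X=F(A)\), \(Y=F(B)\) and \(v=F(\varepsilon)\mu\colon Y\otimes X\to\C\), and write \(F(\eta)=\mu u\). Since \(\mu\) is natural, associative and unital,
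\begin{equation}
\label{eq:zigzagD}
(\id_X\otimes v)(u\otimes\id_X)=F\bigl((\id_A\otimes\varepsilon)(\eta\otimes\id_A)\bigr)=\id_X.
\end{equation}
There are Banach complexes \(X'\) and \(Y'\), morphisms \(i\colon X'\to X\) and \(i'\colon Y'\to Y\), and an even cycle \(u'\in X'\pot Y'\) with \(u=(i\otimes i')u'\). Then
\[
r\defeq\bigl(\id_{X'}\otimes v(i'\otimes\id_X)\bigr)(u'\otimes\id_X)\colon X\to X'
\]
satisfies \(ir=\id_X\). Represent \(v(i'\otimes i)\) by a bounded chain map \(v'\). Then \(ri\) is represented by \(T(x)=(\id\otimes v')(u'\otimes x)\). This operator is nuclear, hence compact.

By Riesz theory, \(X'\) is the direct sum of the closed subcomplexes \(\ker(1-T)^n\) and \((1-T)^nX'\) for large \(n\). The first is finite-dimensional, and \(1-T\) is invertible on the second. Since \(i(1-T)=0\) in \(\Dcat\), the morphism \(i\) vanishes on the second summand. So \(X\) is a retract of a finite-dimensional complex. It is therefore isomorphic to \(\Hgy_*(X)\), and this space is finite-dimensional.

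It follows that \(\Hgy_*(X\otimes Y)=\Hgy_*(X)\odot\Hgy_*(Y)\). Write \(u=\sum x_j\otimes y_j\), where \((x_j)\) is a homogeneous basis of \(\Hgy_*(X)\) and \(y_j\) has the parity of \(x_j\). Equation~\eqref{eq:zigzagD} says that \(v(y_j\otimes x_l)=\delta_{jl}\). As \(\mu\) respects the braidings,
\[
F(\tr f)=v\circ\braid\circ(F(f)\otimes\id_Y)\circ u
=\sum_j(-1)^{\abs{x_j}}v\bigl(y_j\otimes F(f)x_j\bigr).
\]
This is the supertrace.
\end{proof}

\section{Twisted local cyclic homology as a lax monoidal functor}
\label{sec:HL}

\subsection{Local cyclic homology}

For a unital algebra \(E\), let \(C_m(E)=E\odot(E/\C)^{\odot m}\), with elementary tensors written \(x_0[x_1|\dots|x_m]\). For a Banach algebra we complete in the projective norm. An automorphism \(\gamma\) of \(E\) gives the twisted Hochschild and Connes operators
\begin{align*}
\ob(x_0[x_1|\dots|x_m])&=x_0x_1[x_2|\dots|x_m]+\sum_{i=1}^{m-1}(-1)^ix_0[\dots|x_ix_{i+1}|\dots]\\
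&\qquad+(-1)^m\gamma(x_m)x_0[x_1|\dots|x_{m-1}],\\
\oB(x_0[x_1|\dots|x_m])&=\sum_{i=0}^m(-1)^{mi}\,[\gamma x_{m-i+1}|\dots|\gamma x_m|x_0|\dots|x_{m-i}].
\end{align*}
On \(\gamma\)-invariant chains, \(\ob^2=\oB^2=\ob\oB+\oB\ob=0\). In the Banach case, with \(\gamma\) isometric, we call \(c\in\prod_mC_m(E)\) \emph{entire} if
\[
\abs{c}_\rho\defeq\sum_{m\ge0}\frac{\rho^m\norm{c_m}}{\lfloor m/2\rfloor!}
\]
is finite for some \(\rho>0\). The operator \(\ob+\oB\) is bounded from \(\abs{\cdot}_\rho\) to \(\abs{\cdot}_{\rho'}\) for \(\rho'<\rho\). An invariant idempotent \(e\) gives the entire cycle
\[
\ch(e)=e+\sum_{n\ge1}(-1)^n\frac{(2n)!}{n!}\,(e-\tfrac12)[\underbrace{e|\dots|e}_{2n}].
\]

Let \(D\) be a Banach algebra and let \(D^+=\C\oplus D\) be its unitalisation with the \(\ell^1\)-norm. By \emph{reduced chains over \(D\)} we mean chains over \(D^+\) with the summand \(\C\) in degree zero omitted. For a compact subset \(K\) of the open unit ball of \(D\), let \(D_K\) be the Banach algebra whose unit ball is the closed absolutely convex hull of \(\bigcup_{n\ge1}K^n\). This hull is compact in \(D\).

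Take \(\gamma=\id\). The reduced chains over \(D_K\) with \(\abs{c}_\rho+\abs{(\ob+\oB)c}_\rho<\infty\) form a Banach complex. As \(K\) grows and \(\rho\) decreases, we get an object \(L(D)\) of \(\Dcat\), whose homology is \(\HL_*(D)\). We use the following results of Puschnigg~\cite{Puschnigg:Products,Puschnigg:Local}; see also~\cite{Meyer}. They hold in the local derived category of inductive systems of complexes, and hence in \(\Dcat\), where local homotopy equivalences are invertible.

\begin{thm}
\label{thm:Puschnigg}
\leavevmode
\begin{enumerate}
\item We have \(L(\C)\cong\C\). For Banach algebras \(D_1\) and \(D_2\) there are natural Eilenberg--Zilber isomorphisms \(L(D_1)\otimes L(D_2)\cong L(D_1\pot D_2)\), which are associative, commutative and unital.
\item On separable \(\Cst\)-algebras, \(L\) factors through an additive functor on \(\KKcat\), and \(\HL_*\) maps exact triangles to natural six-term exact sequences. The class of an idempotent \(e\) is mapped to the class of \(\ch(e)\).
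\item The Chern character \(\K_*(D)\otimes\C\to\HL_*(D)\) is an isomorphism for \(D\) in the bootstrap class.
\end{enumerate}
\end{thm}

Composing with \(D_1\pot D_2\to D_1\otimes D_2\) makes \(L\) lax symmetric monoidal on \(\Cst\)-algebras. The product maps are natural for \(\KK\)-morphisms as well, since these are composites of \(^*\)-homomorphisms and of \(\KK\)-inverses of \(^*\)-homomorphisms.

\subsection{The summand at a group element}

For the rest of this section, \(H\) is a finite cyclic group with generator \(g\), and \(\gamma\) denotes the action of \(g^{-1}\).

By the Green--Julg Theorem, \(A\mapsto A\rtimes H\) is right adjoint to the functor \(\KKcat\to\KKcat^H\) that equips an algebra with the trivial action (see~\cite{MN}). The latter is strong symmetric monoidal, so its right adjoint is lax symmetric monoidal. The product map is adjoint to the tensor product of the adjunction counits for \(A\) and \(B\). This tensor product is the adjunction counit for \(H\times H\), restricted to the diagonal. Hence the product map induces on K-theory the restriction to the diagonal,
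\begin{equation}
\label{eq:restriction}
\K_0\bigl((A\rtimes H)\otimes(B\rtimes H)\bigr)=\K_0^{H\times H}(A\otimes B)\longrightarrow\K_0^H(A\otimes B).
\end{equation}

Thus \(A\mapsto L(A\rtimes H)\) is a lax symmetric monoidal functor \(\KKcat^H\to\Dcat\). The algebra \(\Rep(H)\otimes\C=\C^H\) acts on it, and the product maps are bilinear by naturality. A character \(\xi\) acts through the dual automorphism \(au_h\mapsto\xi(h)au_h\), where \(u_h\) denotes the canonical unitaries.

Let \(L_g(A)\) be the summand of \(L(A\rtimes H)\) on which each \(\xi\) acts by \(\xi(g)\). It consists of the chains of total degree \(g\) for the \(H\)-grading of \(A\rtimes H\). Then \(L_g\) is an additive, lax symmetric monoidal functor with invertible unit map, and
\begin{equation}
\label{eq:Lg}
\Hgy_*L_g(A)=\HL^g_*(A),\qquad L_g(\xi)=\xi(g)\quad\text{for }\xi\in\Rep(H)=\KK^H_0(\Unit,\Unit).
\end{equation}

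Our aim is the following result.

\begin{prop}
\label{prop:decomposable}
Let \(A\) and \(B\) be unital \(H\)-\(\Cst\)-algebras and let \(e\in A\pot B\) be an invariant idempotent. Then \([e]\colon\Unit\to A\otimes B\) is \(L_g\)-decomposable.
\end{prop}

For trivial \(H\), this is immediate from Theorem~\ref{thm:Puschnigg}. In general, we must first show that \(L_g[e]\) does not change when \(H\) acts on one tensor factor only.

\subsection{A contraction with entire growth}
\label{sec:contraction}

We lift the problem to a tensor product of two free algebras and perturb a contraction of its Hochschild complex. This method follows Khalkhali~\cite{Khalkhali} and Puschnigg~\cite{Puschnigg:Products}. Equivariant cyclic complexes of tensor products are also studied by Voigt~\cite{Voigt}.

Let \(A_0\) and \(B_0\) be Banach algebras with isometric \(H\)-actions. Let \(V\subseteq A_0\) and \(W\subseteq B_0\) be finite-dimensional invariant subspaces. Put \(E=TV\odot TW\), where \(TV\) and \(TW\) are the unital tensor algebras. Let \(\theta\) be the automorphism of \(E\) that is \(\gamma\) on \(V\) and the identity on \(W\). It acts on chains entrywise. Let \(C^\lambda\) be its \(\lambda\)-eigenspace in the space of \(H\)-invariant algebraic chains over \(E\).

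We write \(x_i=r_is_i\), where \(r_i\) is a word with letters in \(V\) and \(s_i\) is a word with letters in \(W\). A sum over \(r=r'vr''\) runs over the positions of a letter \(v\) in the word \(r\), and similarly for \(s=s'ws''\). Define
\begin{equation}
\label{eq:h}
\begin{split}
\oh(x_0[x_1|\dots|x_m])={}&-\sum_{r_1=r'vr''}x_0r'[v|r''s_1|x_2|\dots|x_m]\\
&-\sum_{s_1=s'ws''}x_0r_1s'[w|s''|x_2|\dots|x_m]\\
&+\sum_{\substack{r_2=r'vr''\\s_1=s'ws''}}x_0r_1r's'[w|v|r''s''s_2|x_3|\dots|x_m]\\
&-\sum_{\substack{r_2=r'vr''\\s_1=s'ws''}}x_0r_1r's'[v|w|r''s''s_2|x_3|\dots|x_m].
\end{split}
\end{equation}
The last two sums are omitted for \(m=1\), and \(\oh=0\) for \(m=0\). Define \(\ok=0\) in degrees at least two, and
\begin{equation}
\label{eq:k}
\begin{split}
\ok(x_0)&=\sum_{r_0=r'vr''}\gamma(r'')r's_0[v],\\
\ok(x_0[x_1])&=\sum_{\substack{r_0r_1=r'vr''\\s_1=s'ws''}}\gamma(r''s'')r's_0s'\bigl([v|w]-[w|v]\bigr).
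\end{split}
\end{equation}
The operators \(\ob\), \(\oB\), \(\oh\) and \(\ok\) commute with the action of \(H\times H\), so they preserve \(C^\lambda\).

\begin{lem}
\label{lem:contraction}
Let \(\lambda\ne1\) and put \(\sigma=\oh+(1-\lambda)^{-1}\ok\). Then \(\ob\sigma+\sigma\ob=1\) on \(C^\lambda\).
\end{lem}

\begin{proof}
Consider the normalised bar resolution \((C_m(E)\odot E,\ob')\) of the bimodule \(E\). The elements \([\,]\), \([v]\), \([w]\) and \([v|w]-[w|v]\) generate a subcomplex \(P\). It is the tensor product of the standard length-one resolutions of \(TV\) and \(TW\), so it is a resolution of length two. Define a bimodule map \(\phi\) from the bar resolution to \(P\) as the identity in degree zero, as zero in degrees at least three, and by
\begin{align*}
\phi[x_1]&=\sum_{r_1=r'vr''}r'[v]r''s_1+\sum_{s_1=s'ws''}r_1s'[w]s'',\\
\phi[x_1|x_2]&=\sum_{\substack{r_2=r'vr''\\s_1=s'ws''}}r_1r's'\bigl([w|v]-[v|w]\bigr)r''s''s_2.
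\end{align*}
Telescoping gives \(\ob'\phi=\phi\ob'\) in degrees one and two. If \(c\) has degree three, then \(\phi\ob'c\) is a cycle in \(P_2\), hence zero. So \(\phi\) is a chain map.

The bar resolution has the contraction \(\mathsf s(x_0[x_1|\dots|x_m]y)=(-1)^{m+1}x_0[x_1|\dots|x_m|y]\). The usual recursion \(\oh(c)=\mathsf s(c-\phi c-\oh\ob'c)\) for \(c=[x_1|\dots|x_m]\) defines a bimodule map with \(\ob'\oh+\oh\ob'=1-\phi\). Since \(\mathsf s\) kills the terms with \(y=1\), the chain \(\oh(c)\) is the sum of \(-\mathsf s\phi(c)\) and of \(\oh[x_1|\dots|x_{m-1}]\) with the entry \(x_m\) appended. This is formula~\eqref{eq:h}. Now tensor with the bimodule \(E\) with left action twisted by \(\gamma\). We get \(\ob\oh+\oh\ob=1-\phi\) on \(C_*(E)\).

The subcomplex \(P\) becomes the tensor product of the complex
\[
TV\odot V\to TV,\qquad r[v]\mapsto rv-\gamma(v)r,
\]
and its analogue for \(W\). On the first factor, the map \(d(r)=\sum_{r=r'vr''}\gamma(r'')r'[v]\) satisfies \(\ob d+d\ob=1-\gamma\), again by cancellation of terms. Formula~\eqref{eq:k} says that \(\ok=(d\otimes\id)\phi\). Hence \(\ob\ok+\ok\ob=(1-\theta)\phi\), which gives the claim.
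\end{proof}

Let \(\pi\colon E\to A_0^+\pot B_0^+\) be the unital homomorphism that multiplies out words. For \(q\ge0\), define \(\partial_q\colon TV\to A_0^+\pot(V\pot A_0^+)^{\pot q}\) on a word by summing over all ways to select \(q\) of its letters and multiplying out the \(q+1\) remaining subwords. Thus \(\sum_q\partial_q\) is the homomorphism into the tensor algebra over \(A_0^+\) with \(v\mapsto v+1\otimes v\otimes1\). Define \(\partial_q\) on \(TW\) in the same way. For \(0<t\le1\), put
\[
\norm{x}_t\defeq\sum_{q,q'\ge0}t^{q+q'}\norm{(\partial_q\otimes\partial_{q'})x},\qquad x\in E.
\]
This is a submultiplicative, \(H\times H\)-invariant norm. The sum is finite, so \(\norm{x}_t\) decreases to \(\norm{\pi(x)}\) as \(t\to0\). We also write \(\norm{\cdot}_t\) for the induced projective norm on \(C_m(E)\).

\begin{lem}
\label{lem:estimate}
There is a constant \(c_0\), depending only on \(t\) and \(\lambda\), such that
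\[
\norm{\pi\sigma(\oB\sigma)^jc}\le c_0^{j+1}\,\norm{c}_t\prod_{i=1}^j(m+2i)
\]
for all \(j,m\ge0\) and \(c\in C_m(E)\).
\end{lem}

\begin{proof}
Select one term from each factor \(\oB\). From each factor \(\sigma\), select one of the sums in \eqref{eq:h} or~\eqref{eq:k}, counting the two orders of \(v\) and \(w\) separately. There are at most \(6^{j+1}\prod_{i=1}^j(m+2i)\) selections. For degree reasons, \(\ok\) occurs only in the factor that is applied first. Let \(T\) be the operator given by one selection, without its scalar coefficient. We regard \(T\) as a map between tensor powers of \(E\) and pass to normalised chains at the end. It suffices to prove \(\norm{\pi Tc}\le(4/t)^{2j+2}\norm{c}_t\).

Apply \(T\) to a tuple of words \(r_0,s_0,\dots,r_m,s_m\). The result is a sum over \emph{runs}, that is, over the successive choices of the letters \(v\) and \(w\). Call a letter of the input \emph{marked} once it has been chosen. A run marks at most \(2j+2\) letters. Write the letters of \(r_0\dotsm r_m\) around one circle and those of \(s_0\dotsm s_m\) around another. All our operations preserve the two cyclic orders.

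The key point is that \emph{a marked letter remains an entry by itself for the rest of the run}. It is such an entry when it has just been chosen. The operator \(\oB\) only moves entries and applies \(\gamma\) to them, and it leaves \(x_0=1\). So we need only inspect \eqref{eq:h} when \(x_1\) or \(x_2\) is a single letter. If \(x_1\) is a letter, each sum is empty or chooses that letter. If \(x_2\) is a letter, the first two sums leave it alone, and the last two are empty or choose it.

The marked letters cut the circles into arcs. By the key point, each choice either is forced, or takes a new letter from an arc, or an uncut circle, that is determined by the earlier choices.

Fix a set \(M\) of letters. We claim that at most \(4^{\abs M}\) runs mark exactly \(M\). Give a weight to each partial run whose marks lie in \(M\), as follows. An uncut circle containing \(n\) letters of \(M\) contributes a factor \(4^n\). An open arc containing \(n\) letters of \(M\) contributes the Catalan number \(\mathrm{Cat}_n\). We have
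\[
\sum_{a+b=n-1}\mathrm{Cat}_a\mathrm{Cat}_b=\mathrm{Cat}_n,\qquad n\,\mathrm{Cat}_{n-1}\le4^n.
\]
So the weights of the continuations of a partial run by one choice add up to at most its own weight. The empty run has weight \(4^{\abs M}\), and a complete run that marks \(M\) has weight one. This proves the claim.

Let \(\mathbf q\) record the number of letters of \(M\) in each of the \(2m+2\) input words. Throughout a run, the boundaries of the entries are boundaries of input words or of marked letters. Hence the list of runs that mark \(M\) depends only on \(\mathbf q\). So does the way in which each run assembles its output from the letters of \(M\) and the possibly empty subwords between them. Summing over all \(M\) with given \(\mathbf q\), we obtain
\[
\pi T=\sum_{\abs{\mathbf q}\le2j+2}\ \sum_{\nu=1}^{n(\mathbf q)}U_{\mathbf q,\nu}\circ\partial_{\mathbf q},\qquad n(\mathbf q)\le4^{\abs{\mathbf q}}.
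\]
Here \(\partial_{\mathbf q}\) is the tensor product of the maps \(\partial_q\) for the input words. Each \(U_{\mathbf q,\nu}\) permutes and multiplies tensor factors, inserts units and applies powers of \(\gamma\), so it is a contraction. Since \(\sum_{\mathbf q}t^{\abs{\mathbf q}}\norm{\partial_{\mathbf q}c}\le\norm{c}_t\), the required bound follows.
\end{proof}

\subsection{Idempotents in projective tensor products}

\begin{lem}
\label{lem:twist}
In the situation of Proposition~\textup{\ref{prop:decomposable}}, let \(\theta=\gamma\otimes\id_B\). Then \(L_g[\theta e]=L_g[e]\).
\end{lem}

\begin{proof}
Choose an invariant \(x\in A\odot B\) so close to \(e\) that \(\norm{x^2-x}_\pi<1/4\) and \([\chi(x)]=[e]\). Write \(x^2-x\) as a finite sum \(\sum\lambda_ia_i\otimes b_i\) with \(\norm{a_i},\norm{b_i}<1\) and \(\sum\abs{\lambda_i}<1/4\). Choose finite invariant subsets \(K\) and \(K'\) of the open unit balls of \(A\) and \(B\), containing the \(a_i\) and the \(b_i\), whose spans \(V\) and \(W\) satisfy \(x\in V\odot W\). We apply Section~\ref{sec:contraction} with \(A_0=A_K\) and \(B_0=B_{K'}\).

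Let \(\tilde x\in E\) be \(x\), regarded as an element of \(V\odot W\). For small \(t\), we have \(\norm{\tilde x^2-\tilde x}_t<1/4\). So \(\tilde e=\chi(\tilde x)\) is an invariant idempotent in the completion of \(E\). Its image \(e_0=\pi(\tilde e)\) lies in the augmentation ideal \(D\) of \(A_0^+\pot B_0^+\). The canonical homomorphism \(D\to A\otimes B\) is compact and maps \(e_0\) to \(\chi(x)\).

Let \(\lambda\ne1\) and put \(\sigma'=\sum_{j\ge0}(-1)^j\sigma(\oB\sigma)^j\). On \(C^\lambda\), we have the identity of formal series
\begin{equation}
\label{eq:perturbed}
(\ob+\oB)\sigma'+\sigma'(\ob+\oB)=1.
\end{equation}
Indeed, multiply by \(1+\sigma\oB\) on the left and by \(1+\oB\sigma\) on the right. By Lemma~\ref{lem:contraction}, both sides become \(1+\sigma\oB+\oB\sigma\). Furthermore,
\[
\prod_{i=1}^j(m+2i)\le3^j\,\frac{(\lfloor m/2\rfloor+j)!}{\lfloor m/2\rfloor!}.
\]
So Lemma~\ref{lem:estimate} shows that \(\pi\sigma'\) is bounded for \(\abs{\cdot}_\rho\) whenever \(3c_0\rho^2<1\). Apply \(\pi\) to~\eqref{eq:perturbed} and extend by continuity. We find that \(\pi\) maps the \(\lambda\)-component of \(\ch(\tilde e)\) to the boundary of an invariant entire chain. This holds for all \(\lambda\neq1\). Hence \(\ch(e_0)-\ch(\theta e_0)\) is the boundary of an invariant, entire, reduced chain over \(D\), for the \(\gamma\)-twisted operator \(\ob+\oB\).

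It remains to pass to the crossed product. Let \(\kappa(x_0\otimes\dots\otimes x_m)\) be the average of
\[
u_{h_0}u_gx_0u_{h_1}^{-1}\otimes u_{h_1}x_1u_{h_2}^{-1}\otimes\dots\otimes u_{h_m}x_mu_{h_0}^{-1}
\]
over \(h_0,\dots,h_m\in H\). These maps from tensor powers of \(D\) to tensor powers of the \(\ell^1\)-crossed product \(D\rtimes H\) are contractions. They intertwine the twisted face maps and cyclic permutations with the untwisted ones. The reduced chains of degree \(m\geq1\) are \(D^{\pot(m+1)}\oplus D^{\pot m}\), and \(\ob\) and \(\oB\) are built from these operators. So \(\kappa\) gives a chain map on entire chains. As \(D\to A\otimes B\) is compact, it induces a map on homology with values in \(\HL_*^g(A\otimes B)\).

This map sends \(\ch(e_0)\) to \(\abs H\cdot L_g[e]\). By naturality for \(\C\to D\), \(1\mapsto e_0\), it suffices to check this for the idempotent \(1\in\C\). There a class in \(\HL_0(\C\rtimes H)\) is determined by its degree-zero component. This component is \(u_g\) for \(\kappa\,\ch(1)\). For \(L_g[1]\), it is the \(g\)-component \(u_g/\abs H\) of the projection \(\abs H^{-1}\sum u_h\). In the same way, \(\ch(\theta e_0)\) is sent to \(\abs H\cdot L_g[\theta e]\).
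\end{proof}

\begin{proof}[Proof of Proposition~\textup{\ref{prop:decomposable}}]
The element \(e\cdot\abs H^{-1}\sum_hu_h\otimes u_h\) is an idempotent in \((A\rtimes H)\pot(B\rtimes H)\). By Theorem~\ref{thm:Puschnigg}(1), its Chern character comes from \(\Hgy_0\bigl(L(A\rtimes H)\otimes L(B\rtimes H)\bigr)\). Its class in \(\K_0^{H\times H}(A\otimes B)\) is induced from \([e]\) along the diagonal. So \eqref{eq:restriction} maps this class to \(\sum_{i=0}^{\abs H-1}[\theta^ie]\). Projecting to the summands at \(g\), we see that \(\sum_iL_g[\theta^ie]\) factors through \(L_g(A)\otimes L_g(B)\). By Lemma~\ref{lem:twist}, this sum is \(\abs H\cdot L_g[e]\).
\end{proof}

\section{The Summability Theorem}
\label{sec:summable}

In this section, \(H\) is any finite group. The \emph{rank} of an element of \(X\odot Y\) is the least number of elementary tensors with that sum. The counting argument in the next proof is that of~\cite{AKLV}. It is essential for us that the resulting bound does not involve the dimensions of the middle algebras.

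\begin{lem}
\label{lem:radius}
Let \(C_0,\dots,C_k\) be unital \(\Cst\)-algebras, with \(C_1,\dots,C_{k-1}\) finite-dimensional. Let \(y_j\in C_{j-1}\odot C_j\) have rank at most \(r\) for \(1\le j\le k\), where \(r\ge1\). Put \(Y=\sum_jy_j\in C_0\otimes\dots\otimes C_k\) and \(\Gamma=(9k^2r)^{1/k}\). If \(q\) is a polynomial of degree at most \(l\), then the spectral radius of \(q(Y)\) in \(C_0\pot(C_1\otimes\dots\otimes C_k)\) is at most \(\Gamma^l\norm{q(Y)}\), where \(\norm{\cdot}\) is the \(\Cst\)-norm.
\end{lem}

\begin{proof}
Expand \((\sum_iz_iy_i)^n=\sum_{\abs\alpha=n}z^\alpha Y_\alpha\) with scalar variables \(z_i\). Given \(\alpha\), choose \(j\) with \(s\defeq\alpha_j\le n/k\). The coefficient of \(z_j^s\) is a polynomial of degree at most \(n\) in each of the other variables. By interpolation, \(Y_\alpha\) is a linear combination of \((n+1)^{k-1}\) of its values.

Fix one such value. The elements \(Y_-=\sum_{i<j}z_iy_i\) and \(Y_+=\sum_{i>j}z_iy_i\) lie on opposite sides of the cut between \(C_{j-1}\) and \(C_j\), so they commute. Hence the value is a linear combination of the products
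\[
Y_-^{a_0}Y_+^{b_0}\,y_j\,Y_-^{a_1}Y_+^{b_1}\,y_j\dotsm y_j\,Y_-^{a_s}Y_+^{b_s},\qquad\sum_i(a_i+b_i)=n-s.
\]
By the binomial theorem, their number is
\[
\binom{n+s+1}{2s+1}\le k^{2s+1}(1+1/k)^{n+s+1}\le3k\,(9k^2)^{n/k}.
\]
Each product has rank at most \(r^s\) across this cut. So it has rank at most \(dr^s\) across the cut between \(C_0\) and \(C_1\), where \(d=\dim(C_1\otimes\dots\otimes C_{k-1})\). Summing over \(\alpha\) and over the degrees, we find that any polynomial in \(Y\) of degree at most \(n\) has rank at most \(3kd\,(n+1)^{2k}\Gamma^n\) across that cut.

An element \(x\) of rank \(N\) satisfies \(\norm x_\pi\le N\norm x\). Indeed, Auerbach's Lemma gives \(x=\sum_{i=1}^Na_i\otimes(\omega_i\otimes\id)(x)\) with vectors \(a_i\) and functionals \(\omega_i\) of norm one, and the slice maps \(\omega_i\otimes\id\) are contractions. Therefore
\[
\norm{q(Y)^n}_\pi\le3kd\,(nl+1)^{2k}\,\Gamma^{nl}\norm{q(Y)}^n.
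\]
Take \(n\)th roots and let \(n\to\infty\).
\end{proof}

For a finite-dimensional unitary representation \(U\) of \(H\), we identify \(C\otimes\End(U)\) with \(C\) in \(\KKcat^H\) by Morita equivalence.

\begin{lem}
\label{lem:QD}
Let \(D\) be a unital, quasidiagonal \(H\)-\(\Cst\)-algebra and let \(\varepsilon\in\KK^H_0(D,\C)\) satisfy \(\varepsilon\circ[1]=0\). There are finite-dimensional unitary representations \(U_\nu\) and two asymptotically multiplicative sequences of equivariant, unital, completely positive maps \(\varphi^\pm_\nu\colon D\to\End(U_\nu)\) with the following property. Let \(C\) be a unital \(H\)-\(\Cst\)-algebra, let \(P\in C\otimes D\) be an invariant projection, and put \(P_\nu^\pm=(\id\otimes\varphi_\nu^\pm)(P)\). Then \(\norm{(P_\nu^\pm)^2-P_\nu^\pm}\to0\), and for large \(\nu\),
\[
(\id_C\otimes\varepsilon)\circ[P]=[\chi(P^+_\nu)]-[\chi(P^-_\nu)].
\]
\end{lem}

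\begin{proof}
Represent \(\varepsilon\) by a Fredholm module with unital representations and an invariant Fredholm operator. Its equivariant index \(\varepsilon\circ[1]\) vanishes, so the operator is a compact perturbation of an invariant unitary. Thus \(\varepsilon\) is given by two unital covariant representations \(\pi_\pm\) on one \(H\)-Hilbert space \(\Hilb\), with \(\pi_+(x)-\pi_-(x)\) compact for all \(x\in D\). Add to both the same faithful unital representation of \(D\rtimes H\) of infinite multiplicity.

The algebra \(D\rtimes H\) embeds in a matrix algebra over \(D\), so it is quasidiagonal. By Voiculescu's Theorem, its image in any faithful unital representation without non-zero compact operators is a quasidiagonal set of operators \cite[Chapter~7]{BO}. So there are finite-rank projections \(Q_\nu\) that converge strongly to \(1\) and asymptotically commute with \(\pi_-(D)\) and with \(H\). Averaging over \(H\) and applying \(\chi\), we may assume that they are invariant. They asymptotically commute with \(\pi_+(D)\) as well. Put \(U_\nu=Q_\nu\Hilb\) and \(\varphi_\nu^\pm(x)=Q_\nu\pi_\pm(x)Q_\nu\).

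The projections \(P^\pm=(\id\otimes\pi_\pm)(P)\) agree modulo \(C\otimes\Comp(\Hilb)\), and \((\id\otimes\varepsilon)\circ[P]\) is their difference class. With \(Q=1\otimes Q_\nu\), both \(\norm{[Q,P^\pm]}\) and \(\norm{(1-Q)(P^+-P^-)}\) tend to zero. So for large \(\nu\), the pair \((P^+,P^-)\) is close to the pair of invariant projections
\[
\chi(QP^\pm Q)+\chi\bigl((1-Q)P^-(1-Q)\bigr).
\]
Close pairs have the same difference class, and the common second summand cancels.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:summable}}]
The zigzag equations imply
\begin{equation}
\label{eq:chain}
\eta=(\id_A\otimes\varepsilon^{\otimes(k-1)}\otimes\id_B)\circ\eta^{\otimes k}\qquad\text{for all }k\ge1.
\end{equation}
This is the only property of \(\eta\) and \(\varepsilon\) that we use.

\emph{Step 1: preparing the algebras.}
By Bott periodicity and split exactness, \(A\) is a retract in \(\KKcat^H\) of the \(\Cst\)-unitalisation of \(\Cont_0(\R^2)\otimes A\), with a retraction that kills \([1]\). The same holds for \(B\). Push \(\eta\) forward along the inclusions and pull \(\varepsilon\) back along the retractions. This preserves~\eqref{eq:chain}, and the conclusion for the new \(\eta\) implies it for the old one. So we may replace \(A\) and \(B\) by these unital algebras.

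Now \(\varepsilon\circ[1]=0\). The algebra \(D\defeq B\otimes A\) embeds in a tensor product of two unitalised cones, which is homotopy equivalent to \(\C\). Hence \(D\) is quasidiagonal by~\cite{Voiculescu}. Both properties persist if we replace \(A\) by \(\End(U)\otimes A\). For suitable \(U\), we then have \(\eta=[p_+]-[p_-]\) with invariant projections \(p_\pm\in A\otimes B\).

Choose invariant self-adjoint elements \(a_\pm\in A\odot B\) within \(1/8\) of \(1-p_\pm\), and let \(r_0\) bound their ranks. Replacing \(p_\pm\) by nearby projections, we may assume \(1-p_\pm=\chi(a_\pm)\).

\emph{Step 2: a polynomial of small degree.}
For an integer \(m\geq1\), put
\[
k=16^m,\qquad l=m4^m,\qquad r=(r_0+1)^{3^m},\qquad\delta=2^{-2^m}.
\]
The polynomial \(\psi(x)=3x^2-2x^3\) satisfies \(\psi(1-x)=1-\psi(x)\), and \(\abs{\psi(x)}\le4x^2\) for \(\abs x\le1/2\). Let \(b_\pm\) be the result of applying \(\psi\) to \(a_\pm\) a total of \(m\) times. Then \(\norm{b_\pm-(1-p_\pm)}\le\delta\), and \(b_\pm\) has rank at most \(r\).

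For \(s\in\{\pm\}^k\), consider
\[
P_s=p_{s_1}\otimes\dots\otimes p_{s_k},\qquad
Y_s=\sum_{j=1}^k1^{\otimes(j-1)}\otimes b_{s_j}\otimes1^{\otimes(k-j)}
\]
in \((A\otimes B)^{\otimes k}=A\otimes D^{\otimes(k-1)}\otimes B\). These elements lie in a common commutative \(\Cst\)-subalgebra. Where \(P_s=1\), we have \(\abs{Y_s}\le k\delta\). Where \(P_s=0\), we have \(1/2\le Y_s\le2k\), provided \(m\) is large.

Let \(T_l\) be the Chebyshev polynomial of degree \(l\), and put
\[
q(x)=T_l\Bigl(1+\frac{1-2x}{2k}\Bigr)\Big/\,T_l\Bigl(1+\frac1{2k}\Bigr).
\]
We have \(\abs{T_l}\le1\) on \([-1,1]\) and \(T_l(1+y)\ge1+l^2y\) for \(y\ge0\). Hence \(\abs q\le2k/l^2=2/m^2\) on \([1/2,2k]\). Since \(q(0)=1\) and all zeros of \(q\) are real and greater than \(1/2\), we also have \(\abs{q(x)-1}\le(1+2\abs x)^l-1\). As \(lk\delta\to0\), it follows that \(\norm{q(Y_s)-P_s}\to0\) for \(m\to\infty\), uniformly in \(s\). With \(\Gamma\) as in Lemma~\ref{lem:radius},
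\[
\log\Gamma^{2l}=\frac{2m}{4^m}\bigl(\log9+2m\log16+3^m\log(r_0+1)\bigr)\longrightarrow0.
\]
We now fix \(m\) so that
\begin{equation}
\label{eq:choice}
\Gamma^{2l}<2,\qquad\norm{q(Y_s)-P_s}<1/30\quad\text{for all }s.
\end{equation}

\emph{Step 3: replacing the counits by matrices.}
By~\eqref{eq:chain}, \(\eta\) is a signed sum of the classes \(\eta_s\defeq(\id\otimes\varepsilon^{\otimes(k-1)}\otimes\id)\circ[P_s]\). Fix \(s\). For \(\tau\in\{\pm\}^{k-1}\), consider the unital completely positive map
\[
\Phi_\tau=\id_A\otimes\varphi_{\nu_1}^{\tau_1}\otimes\dots\otimes\varphi_{\nu_{k-1}}^{\tau_{k-1}}\otimes\id_B.
\]
It takes values in \(A\otimes B'\), where \(B'=\End(U_{\nu_1})\otimes\dots\otimes\End(U_{\nu_{k-1}})\otimes B\). Since \(Y_s\) is an algebraic tensor, we have
\begin{equation}
\label{eq:multiplicative}
\norm{\Phi_\tau(q(Y_s))-q(\Phi_\tau(Y_s))}<1/30\quad\text{for all }\tau
\end{equation}
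as soon as all \(\nu_j\) are large.

Apply Lemma~\ref{lem:QD} to the \(k-1\) copies of \(D\) one after another. At each stage there are finitely many projections, and we choose \(\nu_j\) large enough for all of them and for~\eqref{eq:multiplicative}. The later maps are complete contractions, so the errors from applying \(\chi\) at most add up. We obtain invariant projections \(P_{s,\tau}\in A\otimes B'\) with
\begin{equation}
\label{eq:sum}
\eta_s=\sum_\tau\pm[P_{s,\tau}],\qquad\norm{P_{s,\tau}-\Phi_\tau(P_s)}<1/30.
\end{equation}

\emph{Step 4: the idempotents.}
Put \(Y=\Phi_\tau(Y_s)\) and \(x=q(Y)\). The element \(x\) is invariant and self-adjoint, and \(\norm{x-P_{s,\tau}}<1/10\) by \eqref{eq:choice}--\eqref{eq:sum}. Hence \(\norm{x^2-x}<1/8\).

The maps \(\varphi_\nu^\pm\) are unital. So \(Y\) is a sum of \(k\) terms of rank at most \(r\) on neighbouring tensor factors, as in Lemma~\ref{lem:radius}. Apply that lemma to \(q^2-q\). The spectral radius of \(x^2-x\) in \(A\pot B'\) is at most \(\Gamma^{2l}/8<1/4\). Thus \(e=\chi(x)\) is an invariant idempotent in \(A\pot B'\). Its image in \(A\otimes B'\) is a projection within \(1/5\) of \(P_{s,\tau}\), so \([e]=[P_{s,\tau}]\). Together with~\eqref{eq:sum}, this proves the theorem.
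\end{proof}

\section{Applications to traces in Kasparov theory}
\label{sec:application}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:main}}]
Restriction to \(H=\langle g\rangle\) is strong symmetric monoidal, so we may assume \(G=H\). By Theorem~\ref{thm:summable} and Proposition~\ref{prop:decomposable}, the unit of the duality is \(L_g\)-decomposable. Proposition~\ref{prop:criterion} and~\eqref{eq:Lg} give the first assertion. If \(A\rtimes H\) is in the bootstrap class, the Chern character \(\K_*^H(A)\otimes\C\to\HL_*(A\rtimes H)\) is an isomorphism. By naturality it commutes with \(f\) and with the action of \(\Rep(H)\). So it identifies \(\K^g_*(f)\) with \(\HL^g_*(f)\).
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:additive}}]
Let \(g\) have finite order. The functor \(\HL^g_*\) turns the triangle into a six-term exact sequence of finite-dimensional spaces, on which \((f_A,f_B,f_C)\) acts. The alternating sum of the six traces vanishes. So \(\tr f_A-\tr f_B+\tr f_C\) vanishes at \(g\) by Theorem~\ref{thm:main}. Such elements \(g\) are dense in \(G\).
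\end{proof}

Here are two more consequences that do not mention cyclic homology.

\begin{cor}
Let \(A\) be dualisable in \(\KKcat^G\).
\begin{enumerate}
\item For \(f\in\KK^G_0(A,A)\) and \(g\in G\) of finite order, the Lefschetz zeta function \(\exp\sum_{n\ge1}(\tr f^n)(g)\,z^n/n\) is rational.
\item The quotient of \(\K_0(A)\) by the classes that pair to zero with all of \(\K^0(A)\) is free Abelian of finite rank.
\end{enumerate}
\end{cor}

\begin{proof}
The series in (1) equals \(\det(1-z\HL^g_1(f))/\det(1-z\HL^g_0(f))\). For (2), each \(y\in\K^0(A)\) induces a functional on the finite-dimensional space \(\HL_0(A)\). Choose \(y_1,\dots,y_n\) whose functionals span all of these. The kernel of \((y_1,\dots,y_n)\colon\K_0(A)\to\Z^n\) is then the subgroup in question.
\end{proof}

\subsection{Reduction to Lie groups}

\begin{prop}
\label{prop:Lie}
Let \(G\) be a compact group, let \(A\) be dualisable in \(\KKcat^G\), and let \(f\in\KK^G_0(A,A)\). There are a Lie quotient \(G/N\), a dualisable object \(A_0\) of \(\KKcat^{G/N}\) and an endomorphism \(f_0\) of \(A_0\) such that \((A,f)\) is isomorphic to the inflation of \((A_0,f_0)\). In particular, \(\tr f\) is the inflation of \(\tr f_0\).
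\end{prop}

\begin{proof}
Let \((N_i)\) be a decreasing sequence of closed normal subgroups with Lie quotients and trivial intersection. Let \(B\) be the dual of \(A\). By continuity of K-theory,
\begin{equation}
\label{eq:continuity}
\K_0^G(A\otimes B)=\varinjlim\K_0^G(A^{N_i}\otimes B^{N_i})=\varinjlim\K_0^{G/N_i}(A^{N_i}\otimes B^{N_i}).
\end{equation}
So \(\eta\) comes from a class \(\eta_0\in\K_0^{G/N}(A^N\otimes B^N)\) for some \(N=N_i\). Let \(\varepsilon_1\in\KK^G_0(B^N\otimes A^N,\C)\) be the restriction of \(\varepsilon\). After shrinking \(N\), we have
\[
(\id\otimes\varepsilon_1\otimes\id)(\eta_0\otimes\eta_0)=\eta_0\quad\text{in }\K^G_0(A^N\otimes B^N),
\]
because this holds in the limit.

For algebras on which \(N\) acts trivially, take the \(N\)-fixed part of a Kasparov cycle with invariant operator. This maps \(\KK^G\) to \(\KK^{G/N}\), is left inverse to inflation, and commutes with products with inflated classes. So the fixed part \(\varepsilon_0\) of \(\varepsilon_1\) satisfies the same equation in \(\K_0^{G/N}(A^N\otimes B^N)\). Hence
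\[
e_0=(\id\otimes\varepsilon_0)(\eta_0\otimes\id),\qquad e_0'=(\varepsilon_0\otimes\id)(\id\otimes\eta_0)
\]
are idempotent endomorphisms of \(A^N\) and \(B^N\) with \((e_0\otimes\id)\eta_0=\eta_0=(\id\otimes e_0')\eta_0\). They have images \(A_0\) and \(B_0\), since \(\KKcat^{G/N}\) is triangulated with countable coproducts. The classes \(\eta_0\) and \(\varepsilon_0\) restrict to a duality between \(A_0\) and \(B_0\).

Define \(e_1\) in \(\KKcat^G\) like \(e_0\), with \(\varepsilon_1\) in place of \(\varepsilon_0\). Then \(e_0e_1=e_1\) and \(e_1e_0=e_0\), so \(e_0\) and \(e_1\) have the same image. The morphism \((\id\otimes\varepsilon|_{B^N\otimes A})(\eta_0\otimes\id_A)\colon A\to A^N\) is a section for the inclusion, and the composite in the other order is \(e_1\). So this image is \(A\). Finally, \(\KK^G_0(A_0,A_0)\cong\K^G_0(A_0\otimes B_0)\). As in~\eqref{eq:continuity}, \(f\) is inflated from \(G/N_i\) for large \(i\).
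\end{proof}

\subsection{Hodgkin Lie groups}
\label{sec:Hodgkin}

We end with the hypotheses of \cite[Theorem~1.1]{DEKM}. The proof given there uses the assertion that a non-equivariant bootstrap hypothesis places \(A\) in the localising subcategory generated by \(\Unit\). The following example shows that this assertion fails, and that the hypotheses do not imply dualisability.

\begin{example}
There are separable \(\Cst\)-algebras outside the bootstrap class~\cite{Skandalis}. Map a bootstrap algebra to one of them by a \(\KK\)-class that is an isomorphism on K-theory. The cone \(N\) is non-zero in \(\KKcat\) and has \(\K_*(N)=0\). Give \(N\) the trivial action of the circle group \(\T\).

Write \(\Rep(\T)=\Z[t^{\pm1}]\) and let \(C\) be the cone of \(1-t+t^2\colon\Unit\to\Unit\). This polynomial has the value \(1\) at \(t=1\), so \(N\otimes C\) is non-equivariantly \(\KK\)-equivalent to zero. The algebra \(C\rtimes\T\) is in the bootstrap class and has K-theory \(\Z[t^{\pm1}]/(1-t+t^2)\cong\Z^2\). Hence \((N\otimes C)\rtimes\T\) is \(\KK\)-equivalent to \(N\oplus N\). So \(N\otimes C\) is non-zero in \(\KKcat^\T\), although \(\K_*^\T(N\otimes C)=0\).

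Let \(A\) be the sum of countably infinitely many copies of \(N\otimes C\). It is non-equivariantly \(\KK\)-equivalent to zero and has \(\K^\T_*(A)=0\). If it were dualisable, then \(\KK^\T_0(A,-)\) would commute with countable sums. So \(\id_A\) would factor through a finite subsum, forcing \(N\otimes C\cong0\). Thus \(A\) is not dualisable.
\end{example}

\begin{prop}
Let \(G\) be a Hodgkin Lie group and let \(A\) be dualisable in \(\KKcat^G\). Assume that \(A\) is in the non-equivariant bootstrap class and that \(\K^G_*(A)\) is finitely generated over \(\Rep(G)\). Then \(\tr f\) is the Hattori--Stallings trace of \(\K^G_*(f)\) for all \(f\in\KK^G_0(A,A)\).
\end{prop}

\begin{proof}
The module \(\K^G_*(A)\) has a finite resolution by finitely generated projective modules. Realising its terms and taking successive cones, as in the proof of \cite[Theorem~5.2]{DEKM}, gives an exact triangle \(A'\to A\to N\to A'[1]\). Here \(A'\) lies in the thick subcategory generated by \(\Unit\), and \(\K^G_*(N)=0\). So \(f\) lifts to an endomorphism \(f'\) of \(A'\). By the theorem just cited, \(\tr f'\) is the Hattori--Stallings trace of \(\K_*^G(f)\).

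For a Hodgkin Lie group, \(\K^G_*(N)=0\) implies \(\K_*(N)=0\) (see~\cite{RS}). Since \(N\) is in the non-equivariant bootstrap class, it is zero in \(\KKcat\).

Restrict to a circle subgroup \(\T\subseteq G\) and let \(X\) be the unit sphere in \(\C^n\) with the scalar action. The algebra \(\Cont(\T)\otimes N\) is induced from \(N\), so it is zero in \(\KKcat^\T\). As \(X\) is built from finitely many free cells, \(\Cont(X)\otimes N\) is zero as well. Hence \(A'\to A\) becomes invertible in the symmetric monoidal category with morphism groups \(\textup{RKK}^\T_0(X;D_1,D_2)=\KK^\T_0(D_1,\Cont(X)\otimes D_2)\). So \(\tr f\) and \(\tr f'\) have the same image in \(\K^0_\T(X)=\Z[t^{\pm1}]/(1-t)^n\). This holds for all \(n\), so they agree on \(\T\). They also agree at the identity element, and the circle subgroups of a non-trivial connected compact Lie group have dense union. Thus \(\tr f=\tr f'\).
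\end{proof}

\end{document}
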